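\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Lg}{\mathfrak{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ie}{\mathrm{i}}

\begin{document}

\title[The exponential law on topological groups]
{A short proof of the exponential law\\ for smooth functions on topological groups}
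\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exponential law of Belti\c t\u a and Nicolae
for functions that are smooth along one-parameter subgroups.
For functions whose derivatives are only required to be bounded on compact sets,
elementary calculus shows that the exponential law is an isomorphism for all topological groups.
By restriction we obtain the embedding theorem for smooth functions,
a description of the range, and Nikitin's criterion for surjectivity.
No vector-valued integration is used.
We also show that surjectivity for smooth functions on arbitrary groups,
which was asserted in the preprint version of the theorem, is false.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A function on a topological group can be differentiated along continuous
one-parameter subgroups even when the group has no charts.
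This calculus was developed in \cite{Ri53} and \cite{BCR81}.
In order to convolve smooth functions with distributions,
Belti\c t\u a and Nicolae introduced a locally convex space $\Ec(G,\Yc)$
of smooth functions on any topological group $G$
with values in any locally convex space $\Yc$, and studied the map
$$\Phi\colon\Ec(H\times G,\Yc)\to\Ec(H,\Ec(G,\Yc)),\quad
\varphi\mapsto\wt\varphi,\quad\text{where }\wt\varphi(x)(g)=\varphi(x,g).$$
The earlier results on this map are the following.
\begin{itemize}
\item The main theorem of the preprint \cite[Th.~4.16]{BN14a} states that
$\Phi$ is well defined and is an isomorphism of locally convex spaces for all $G$ and $H$.
\item The published version \cite{BN15} proves that $\Phi$ is well defined
and is a topological embedding; see also the account in the introduction of \cite{Ni16}.
\item Nikitin \cite{Ni16} (see also \cite[Ch.~2]{Ni21}) gave another proof of the embedding theorem.
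She also proved surjectivity under a topological hypothesis,
which holds if both groups are metrizable or both are locally compact.
\end{itemize}

The first of these statements cannot be proved as it stands, because
\emph{$\Phi$ need not be surjective}, even if $G$ is compact and metrizable
(Examples \ref{ex_pairing} and \ref{ex_torus}).
We prove all its other assertions for arbitrary $G$, $H$ and $\Yc$, and on arbitrary open subsets.
We also determine the range of $\Phi$ and recover Nikitin's criterion (Theorem~\ref{main}).

The simplification comes from separating differentiation from continuity.
The seminorms of $\Ec(G,\Yc)$ make sense on the larger space $\Bc(G,\Yc)$
of functions whose iterated derivatives exist and are bounded on compact sets.
On these larger spaces the exponential law is an isomorphism
without any hypothesis on the groups (Theorem~\ref{bounded_law}).
In one direction, a bound on the next derivative makes the difference quotients converge uniformly.
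In the other direction, uniform convergence gives the product rule for $F(x)(g)$.
Continuity of derivatives is considered only at the end, where it is a question of general topology.

The earlier arguments obtain convergence of difference quotients by showing that
they extend to jointly continuous functions.
For this they use weak integrals in possibly incomplete spaces and
the continuous dependence of such integrals on parameters.
In addition, \cite{BN14a} relies on differentiability results from \cite{BCR81} and \cite{NS13},
while \cite{Ni16} first develops a calculus of $\Cc^{k,l}$-functions
and identifies $\Cc^{\infty,\infty}$ with $\Cc^\infty$.
None of these tools is needed here.
The analysis we use consists of Taylor's formula and Schwarz's theorem for real-valued functions,
together with the Hahn--Banach theorem.
Since our estimate uses one extra derivative,
it does not give the further results of \cite{Ni16} on finite orders of differentiability.

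The idea of replacing continuity by bounds on higher derivatives is borrowed from
the convenient calculus on locally convex spaces (\cite{FK88}, \cite[Ch.~I]{KM97}).
Expansions of the form \eqref{eq_hat} below occur in \cite{AS15} and \cite{Ni16}.
The final topological step is the usual argument for the exponential law
for continuous functions, which goes back to \cite{Fo45}.

Section~\ref{Sect2} contains the definitions and two lemmas from calculus.
The exponential law is proved in Section~\ref{Sect3},
and Section~\ref{Sect4} gives examples in which $\Phi$ is, or is not, surjective.

\subsection*{General notation}
Topological groups and locally convex spaces are Hausdorff.
Locally convex spaces are regarded as real vector spaces and need not be complete.
We fix topological groups $G$ and $H$, open sets $V\subseteq G$ and $W\subseteq H$,
and a locally convex space $\Yc$.
The letter $q$ always denotes a continuous seminorm on $\Yc$.

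\section{Preliminaries}\label{Sect2}

We recall the calculus of \cite{BCR81} and the topology of \cite{BN14a},
and introduce the larger function space in which the proof takes place.

\subsection*{Derivatives along one-parameter subgroups}

Let $\Lg(G)$ be the space of continuous homomorphisms $\RR\to G$ with the topology of compact convergence,
and let $\one\in\Lg(G)$ be the trivial homomorphism.
Taking components identifies the topological spaces $\Lg(H\times G)$ and $\Lg(H)\times\Lg(G)$.

\begin{definition}
For $f\colon V\to\Yc$, $g\in V$ and $\gamma\in\Lg(G)$ put
$$(D_\gamma f)(g):=\lim_{t\to0}\frac{f(g\gamma(t))-f(g)}{t}$$
whenever the limit exists.
For a tuple $\gamma=(\gamma_1,\dots,\gamma_n)$ put $D_\gamma:=D_{\gamma_n}\cdots D_{\gamma_1}$,
which is the identity if $n=0$.
If all these derivatives of $f$ exist on $V$, we write for $n\ge0$
$$V_n:=V\times\Lg(G)^n,\qquad
D^nf\colon V_n\to\Yc,\quad (D^nf)(g;\gamma):=(D_\gamma f)(g).$$
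The spaces $W_n$ and $(W\times V)_n$ are defined in the same way.
\end{definition}

\subsection*{Two spaces of functions}

\begin{definition}\label{spaces}
Let $\Bc(V,\Yc)$ be the space of functions $f\colon V\to\Yc$
whose iterated derivatives all exist on $V$ and satisfy
$$q_K(f):=\sup_{b\in K}q\bigl((D^nf)(b)\bigr)<\infty$$
for every $q$, every $n\ge0$ and every compact set $K\subseteq V_n$.
The seminorms $q_K$ make it a locally convex space.
A function $f$ is \emph{smooth} if all the maps $D^nf$, $n\ge0$, exist and are continuous.
The smooth functions form a subspace $\Ec(V,\Yc)\subseteq\Bc(V,\Yc)$,
which carries the induced topology.
\end{definition}

In this definition it suffices to let $q$ run through a family of seminorms defining the topology of $\Yc$.
Every compact subset of $V_n$ lies in the product of its projections,
so $\Ec(V,\Yc)$ is the space of \cite[Def.~3.1]{BN14a}.
(The seminorms with $n=0$ are used in the proofs of \cite{BN14a}
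and are listed explicitly in \cite[Sect.~2]{BN14b}.)

\begin{remark}\label{basic}
For $f\in\Bc(V,\Yc)$ and $\gamma\in\Lg(G)$ the following facts are immediate from the definitions.
\begin{itemize}
\item[(a)] We have $q_K(D_\gamma f)=q_{K'}(f)$,
where $K'=\{(g;\gamma,\delta)\mid(g;\delta)\in K\}$.
Hence $D_\gamma$ is a continuous linear operator on $\Bc(V,\Yc)$.
\item[(b)] If $T$ is a continuous linear operator on $\Yc$,
then $T\circ f\in\Bc(V,\Yc)$ and $D_\gamma(T\circ f)=T\circ D_\gamma f$.
\item[(c)] We have $\frac{d}{ds}f(g\gamma(s))=(D_\gamma f)(g\gamma(s))$ whenever $g\gamma(s)\in V$.
\end{itemize}
\end{remark}

\subsection*{Two facts from calculus}

\begin{lemma}\label{taylor}
Let $f\in\Bc(V,\Yc)$, $\gamma\in\Lg(G)$, and $g\gamma([-\varepsilon,\varepsilon])\subseteq V$.
Then for $0<|t|\le\varepsilon$,
$$q\Bigl(\frac{f(g\gamma(t))-f(g)}{t}-(D_\gamma f)(g)\Bigr)
\le|t|\sup_{|s|\le\varepsilon}q\bigl((D_\gamma D_\gamma f)(g\gamma(s))\bigr).$$
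\end{lemma}

\begin{proof}
Let $\ell\colon\Yc\to\RR$ be linear with $|\ell|\le q$, and put $c(s)=\ell(f(g\gamma(s)))$.
By Remark~\ref{basic}(c), $c$ is infinitely differentiable,
$c'(0)=\ell((D_\gamma f)(g))$, and $c''(s)=\ell((D_\gamma D_\gamma f)(g\gamma(s)))$.
Taylor's formula gives $|c(t)-c(0)-tc'(0)|\le t^2\sup_{|s|\le\varepsilon}|c''(s)|$.
Divide by $|t|$ and take the supremum over $\ell$, using the Hahn--Banach theorem.
\end{proof}

For $\beta\in\Lg(H)$ and $\alpha\in\Lg(G)$ we denote the partial derivatives on $W\times V$ by
$D'_\beta:=D_{(\beta,\one)}$ and $D''_\alpha:=D_{(\one,\alpha)}$.
This notation extends to tuples as before.

\begin{lemma}\label{schwarz}
The operators $D'_\beta$ and $D''_\alpha$ commute on $\Bc(W\times V,\Yc)$.
\end{lemma}

\begin{proof}
It suffices to consider $\beta\in\Lg(H)$ and $\alpha\in\Lg(G)$.
Given $\varphi\in\Bc(W\times V,\Yc)$, $(x,g)\in W\times V$ and a continuous linear functional $\ell$ on $\Yc$,
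put $u(s,t)=\ell(\varphi(x\beta(s),g\alpha(t)))$.
Differentiating $u$ in $s$ or in $t$ replaces $\varphi$ by $D'_\beta\varphi$ or $D''_\alpha\varphi$, respectively.
So on a small square about the origin all iterated partial derivatives of $u$ exist and are bounded,
and therefore they are all Lipschitz continuous.
Schwarz's theorem gives $\partial_s\partial_tu(0,0)=\partial_t\partial_su(0,0)$,
and the functionals $\ell$ separate the points of $\Yc$.
\end{proof}

\section{The exponential law}\label{Sect3}

Our aim in this section is Theorem~\ref{main}.
We compute one first derivative in each direction of the exponential law, and then iterate.

\begin{notation}
Put $\Zc:=\Bc(V,\Yc)$.
For $\varphi\colon W\times V\to\Yc$ and $F\colon W\to\Zc$ write
$$\wt\varphi(x)(g):=\varphi(x,g),\qquad \wh F(x,g):=F(x)(g).$$
If all iterated derivatives of $F$ exist, define for $i,j\ge0$
$$F_{i,j}\colon W_i\times V_j\to\Yc,\quad F_{i,j}(a,b):=\bigl(D^j((D^iF)(a))\bigr)(b).$$
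The space $\Bc(W,\Zc)$ and its topology are then defined by the seminorms
\begin{equation}\label{eq_seminorm}
(q_K)_L(F)=\sup_{(a,b)\in L\times K}q\bigl(F_{i,j}(a,b)\bigr),
\qquad L\subseteq W_i\text{ and }K\subseteq V_j\text{ compact}.
\end{equation}
\end{notation}

\subsection*{The derivative of $\wt\varphi$}

\begin{proposition}\label{forward}
If $\varphi\in\Bc(W\times V,\Yc)$, then $\wt\varphi$ takes values in $\Zc$.
For every $\beta\in\Lg(H)$ its derivative exists in the topology of $\Zc$, and
$$D_\beta\wt\varphi=\wt{D'_\beta\varphi}.$$
\end{proposition}

\begin{proof}
Fix $x\in W$.
For $(g;\alpha)\in V_j$ we have $(D_\alpha(\wt\varphi(x)))(g)=(D''_\alpha\varphi)(x,g)$ by definition,
so $\wt\varphi(x)\in\Zc$.
The same applies to $D'_\beta\varphi$ in place of $\varphi$.
Choose $\varepsilon>0$ with $x\beta([-\varepsilon,\varepsilon])\subseteq W$, and for $0<|t|\le\varepsilon$ put
$$r_t:=\frac{\wt\varphi(x\beta(t))-\wt\varphi(x)}{t}-\wt{D'_\beta\varphi}(x)\in\Zc.$$
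By Lemma~\ref{schwarz},
$$(D_\alpha r_t)(g)=\frac{(D''_\alpha\varphi)(x\beta(t),g)-(D''_\alpha\varphi)(x,g)}{t}
-(D'_\beta D''_\alpha\varphi)(x,g).$$
Lemma~\ref{taylor}, applied to $D''_\alpha\varphi$ and $(\beta,\one)$,
now gives for every compact set $K\subseteq V_j$
$$q_K(r_t)\le|t|\,\sup\bigl\{q\bigl((D'_\beta D'_\beta D''_\alpha\varphi)(x\beta(s),g)\bigr)
\bigm| |s|\le\varepsilon,\ (g;\alpha)\in K\bigr\}.$$
This is the supremum of $q\circ D^{j+2}\varphi$ over a continuous image of
$[-\varepsilon,\varepsilon]\times K$, so it is finite.
Hence $r_t\to0$ in $\Zc$.
\end{proof}

\subsection*{The derivative of $\wh F$}

\begin{proposition}\label{backward}
If $F\in\Bc(W,\Zc)$ and $(\beta,\alpha)\in\Lg(H\times G)$, then $D_{(\beta,\alpha)}\wh F$ exists, and
$$D_{(\beta,\alpha)}\wh F=\wh{D_\beta F}+\wh{D_\alpha\circ F}.$$
\end{proposition}

\begin{proof}
Fix $(x,g)\in W\times V$ and put $f=F(x)$, $h=(D_\beta F)(x)$.
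Then $F(x\beta(t))=f+th+tr_t$, where $r_t\to0$ in $\Zc$ as $t\to0$.
Evaluating at $g\alpha(t)$ gives
$$\frac{\wh F(x\beta(t),g\alpha(t))-\wh F(x,g)}{t}
=\frac{f(g\alpha(t))-f(g)}{t}+h(g\alpha(t))+r_t(g\alpha(t)).$$
The first term on the right tends to $(D_\alpha f)(g)$.
The second tends to $h(g)$, since $(D_\alpha h)(g)$ exists.
The third tends to $0$, since $r_t\to0$ uniformly on any compact arc
$g\alpha([-\varepsilon,\varepsilon])\subseteq V$.
\end{proof}

\subsection*{Functions with derivatives bounded on compact sets}

\begin{theorem}\label{bounded_law}
The map
$$\Bc(W\times V,\Yc)\to\Bc(W,\Bc(V,\Yc)),\quad\varphi\mapsto\wt\varphi,$$
is an isomorphism of locally convex spaces, with inverse $F\mapsto\wh F$.
\end{theorem}

\begin{proof}
Let $\varphi\in\Bc(W\times V,\Yc)$.
Since $D'_\beta\varphi$ belongs to the same space, Proposition~\ref{forward} can be iterated.
Thus all iterated derivatives of $\wt\varphi$ exist, and
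\begin{equation}\label{eq_tilde}
\wt\varphi_{i,j}=(D^{i+j}\varphi)\circ\iota,
\end{equation}
where $\iota\colon W_i\times V_j\to(W\times V)_{i+j}$ is the continuous map
$$\iota((x;\beta),(g;\alpha))
=(x,g;(\beta_1,\one),\dots,(\beta_i,\one),(\one,\alpha_1),\dots,(\one,\alpha_j)).$$
By \eqref{eq_seminorm} we get $(q_K)_L(\wt\varphi)=q_{\iota(L\times K)}(\varphi)$.
So $\varphi\mapsto\wt\varphi$ is a well-defined continuous linear map.

Now let $F\in\Bc(W,\Zc)$.
By Remark~\ref{basic}(a) and (b), the operators $F\mapsto D_\beta F$ and $F\mapsto D_\alpha\circ F$
preserve $\Bc(W,\Zc)$, and every operator of the first kind commutes with every operator of the second kind.
So Proposition~\ref{backward} can also be iterated.
Multiplying out the resulting $n$ factors gives
\begin{equation}\label{eq_hat}
D^n\wh F=\sum_{S\subseteq\{1,\dots,n\}}F_{|S|,\,n-|S|}\circ\pi_S,
\end{equation}
where $\pi_S\colon(W\times V)_n\to W_{|S|}\times V_{n-|S|}$ is the continuous map
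$$\pi_S(x,g;(\beta_1,\alpha_1),\dots,(\beta_n,\alpha_n))
=\bigl((x;(\beta_k)_{k\in S}),(g;(\alpha_k)_{k\notin S})\bigr),$$
with the indices in increasing order.
If $M\subseteq(W\times V)_n$ is compact and $L_S$, $K_S$ are the two projections of $\pi_S(M)$,
then $q_M(\wh F)\le\sum_S(q_{K_S})_{L_S}(F)$ by \eqref{eq_seminorm}.
So $F\mapsto\wh F$ is a well-defined continuous linear map as well.
The two maps are inverse to each other by their definitions.
\end{proof}

\subsection*{Smooth functions}

A Hausdorff space is called a \emph{$k_\RR$-space} if a real-valued function on it is continuous
as soon as its restrictions to compact subsets are continuous.

\begin{theorem}\label{main}
Let $V\subseteq G$ and $W\subseteq H$ be open subsets of arbitrary topological groups,
and let $\Yc$ be an arbitrary locally convex space.
\begin{itemize}
\item[(a)] If $\varphi\in\Ec(W\times V,\Yc)$, then $\wt\varphi\in\Ec(W,\Ec(V,\Yc))$.
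The map
$$\Phi\colon\Ec(W\times V,\Yc)\to\Ec(W,\Ec(V,\Yc)),\quad\varphi\mapsto\wt\varphi,$$
is an isomorphism of locally convex spaces onto its range.
\item[(b)] The range consists of those $F\in\Ec(W,\Ec(V,\Yc))$
for which all the maps $F_{i,j}$ are continuous.
\item[(c)] The map $\Phi$ is surjective if all the spaces $W_i\times V_j$ are $k_\RR$-spaces,
and also if $G$ and $\Lg(G)$ are locally compact.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\Ec(V,\Yc)$ is a topological subspace of $\Zc$,
the space $\Ec(W,\Ec(V,\Yc))$ is a topological subspace of $\Bc(W,\Zc)$.
It consists of those $F$ for which every $D^iF$ is continuous and takes values in $\Ec(V,\Yc)$.
Moreover, Theorem~\ref{bounded_law} and formulas \eqref{eq_tilde} and \eqref{eq_hat} show that for $F\in\Bc(W,\Zc)$,
\begin{equation}\label{eq_criterion}
\wh F\text{ is smooth}\iff\text{all the maps }F_{i,j}\text{ are continuous}.
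\end{equation}

(a) Let $\varphi$ be smooth and $F=\wt\varphi$, so that every $F_{i,j}$ is continuous.
Continuity in the second variable says that $D^iF$ takes values in $\Ec(V,\Yc)$.
Let $a_0\in W_i$, let $K\subseteq V_j$ be compact, and let $\varepsilon>0$.
The open set
$$\{(a,b)\in W_i\times V_j\mid q(F_{i,j}(a,b)-F_{i,j}(a_0,b))<\varepsilon\}$$
contains $\{a_0\}\times K$.
By compactness it contains $U\times K$ for some neighborhood $U$ of $a_0$,
and then $q_K((D^iF)(a)-(D^iF)(a_0))\le\varepsilon$ for $a\in U$.
So $D^iF$ is continuous, and $F\in\Ec(W,\Ec(V,\Yc))$.
Being a restriction of the isomorphism in Theorem~\ref{bounded_law},
$\Phi$ is an isomorphism onto its range.

(b) This is \eqref{eq_criterion}.

(c) Let $F\in\Ec(W,\Ec(V,\Yc))$ and let $K\subseteq V_j$ be compact.
For $a,a_0\in W_i$ and $b,b_0\in K$ we have
\begin{align*}
q\bigl(F_{i,j}(a,b)-F_{i,j}(a_0,b_0)\bigr)
\le{}&q_K\bigl((D^iF)(a)-(D^iF)(a_0)\bigr)\\
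&+q\bigl(F_{i,j}(a_0,b)-F_{i,j}(a_0,b_0)\bigr).
\end{align*}
Since $D^iF$ is continuous and $(D^iF)(a_0)$ is smooth, $F_{i,j}$ is continuous on $W_i\times K$.
If $G$ and $\Lg(G)$ are locally compact, then so is $V_j$, and hence $F_{i,j}$ is continuous.
If $W_i\times V_j$ is a $k_\RR$-space, then the real-valued functions $q(F_{i,j}(\cdot)-y)$
are continuous for all $q$ and all $y\in\Yc$, and again $F_{i,j}$ is continuous.
In both cases (b) applies.
\end{proof}

\section{Examples concerning surjectivity}\label{Sect4}

We conclude with some groups to which Theorem~\ref{main}(c) applies,
and with two examples showing that its hypotheses cannot simply be omitted.

\subsection*{Groups for which $\Phi$ is an isomorphism}

\begin{example}
If $G$ and $H$ are metrizable, then so are $\Lg(G)$, $\Lg(H)$ and all the spaces $W_i\times V_j$,
which are therefore $k_\RR$-spaces.
The $k_\RR$-hypothesis in Theorem~\ref{main}(c) is that of \cite[Th.~A]{Ni16},
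and it is shown in that paper that it also holds if $G$ and $H$ are both locally compact.
\end{example}

\begin{example}
If $G$ is a finite-dimensional Lie group, then $\Lg(G)$ is homeomorphic to its Lie algebra.
So $\Phi$ is an isomorphism for every topological group $H$.
\end{example}

\subsection*{Groups for which $\Phi$ is not surjective}

Every continuous linear map $T$ between locally convex spaces is smooth on the additive group of its domain.
Indeed, the continuous one-parameter subgroups have the form $\beta(t)=t\beta(1)$,
so $(D_\beta T)(x)=T(\beta(1))$ and the higher derivatives vanish.

In both examples below, $H=\RR^{(\NN)}$ is the space of finitely supported real sequences
with its finest locally convex topology, and $e_n$ denotes the $n$th unit sequence.
Every linear map from $H$ into a locally convex space is continuous, and hence smooth.
The obstruction we use is the classical discontinuity of the duality pairing;
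compare the introduction of \cite{KM97}.

\begin{example}\label{ex_pairing}
Let $G=\RR^\NN$ with the product topology, and put
$$F(x)(g):=\sum_n x_ng_n\qquad(x\in H,\ g\in G).$$
Each $F(x)$ is a continuous linear functional on $G$, and $F$ is linear.
Hence $F\in\Ec(H,\Ec(G,\RR))$.
Every neighborhood of $0$ in $G$ contains a line $\RR e_n$,
and every neighborhood of $0$ in $H$ contains $\delta e_n$ for this $n$ and some $\delta>0$.
Since $\wh F(\delta e_n,te_n)=\delta t$ for all $t\in\RR$,
the function $\wh F$ is unbounded on every neighborhood of $(0,0)$.
So $\wh F$ is not continuous, and $F$ is not in the range of $\Phi$.
\end{example}

\begin{example}\label{ex_torus}
Let $G=\TT^\NN$, where $\TT\subseteq\CC$ is the unit circle.
This group is compact and metrizable.
The formula $\alpha_a(t)=(e^{\ie a_nt})_{n}$ defines a homeomorphism $a\mapsto\alpha_a$
from $\RR^\NN$ onto $\Lg(G)$.
The coordinate functions $z_n$ satisfy $D_{\alpha_a}z_n=\ie a_nz_n$, so they are smooth.
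Therefore the linear map $F(x):=\sum_nx_nz_n$ belongs to $\Ec(H,\Ec(G,\CC))$.
At the unit element $\one\in G$ we have
$$(D''_{\alpha_a}\wh F)(x,\one)=\ie\sum_nx_na_n,$$
which is not continuous in $(x,a)$ by Example~\ref{ex_pairing}.
So $\wh F$ is not smooth, and $F$ is not in the range of $\Phi$.
\end{example}

\begin{remark}
These two examples work for every locally convex topology on the space of smooth functions on $G$,
so no other choice of that topology makes $\Phi$ surjective.
They do not affect the use of the exponential law for convolutions in \cite[Prop.~5.1]{BN14a},
which needs only the smoothness of $\wt\varphi$ given by Theorem~\ref{main}(a).
\end{remark}

\end{document}
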